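\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rmO}{\operatorname{O}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE Rigid currents on hyperk\"ahler manifolds:\\[2mm] a short proof}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A cohomology class is rigid when it contains exactly one closed positive
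current, and parabolic when it is nef of volume zero. Sibony, Soldatenkov
and Verbitsky used Ratner's theorem to show that sufficiently irrational
parabolic classes on a compact hyperk\"ahler manifold with $b_2\ge 7$ are
rigid. We give a short proof of their theorem. Apart from the standard
moduli theory of hyperk\"ahler manifolds, it needs only three classical
inequalities: those of Li--Yau, Bishop--Gromov and Hermite. The proof
shows that every non-rigid parabolic class lies in an isotropic subspace
of $H^2$ defined over $\Q$.
\end{abstract}

\setcounter{tocdepth}{2}
{\small\tableofcontents}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An introduction to the rigidity problem}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Rigid classes and dynamics}

Let $X$ be a compact K\"ahler manifold. A class $u\in H^{1,1}_\R(X)$ is
{\em nef} if it is a limit of K\"ahler classes. By weak compactness, such a
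class contains a closed positive current. It is called {\em rigid} if it
contains only one. A nef class with vanishing top power is called
{\em parabolic}.

Rigid parabolic classes were found by Cantat \cite{Ca} as the expanded
eigenvectors of automorphisms of K3 surfaces, and Dinh and Sibony \cite{DS}
extended his result to all dimensions. For surfaces with many automorphisms,
large families of rigid classes were obtained by Cantat and Dujardin
\cite{CD} and by Filip and Tosatti \cite{FT}.

Sibony, Soldatenkov and Verbitsky \cite{SSV} realized that on a
hyperk\"ahler manifold the monodromy group can play the role of the
automorphism group. Their proof of Theorem \ref{thm_SSV} below has four
parts. Ratner's theorem, with a case analysis of rational Lie subalgebras,
describes orbit closures in a period domain. The boundedness of MBM classes
lifts this description to a Teichm\"uller space. An existence theorem for
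hyperbolic automorphisms provides a rigid class in the orbit closure.
Finally, a semicontinuity theorem for potentials in families carries
rigidity back to the given class. We keep their idea of using the monodromy
group, but need none of these four parts.

\subsection{Rigid classes and Ricci-flat metrics}

Fu and Ouyang \cite{FO} recently showed that a parabolic class $u$ on a
Calabi--Yau manifold is rigid if the Ricci-flat metrics in the classes
$u+\varepsilon\kappa$, with $\kappa$ K\"ahler, shrink to a point as
$\varepsilon\to 0$. For K3 surfaces they proved the converse, and they found
a non-rigid parabolic class that is not proportional to a rational one.
Our Lemma \ref{lem_lower} is a form of their estimate
\cite[Proposition 4.1]{FO}.

To use that estimate, one needs upper bounds for diameters. Tosatti
\cite[Theorem 3.1]{To} and Zhang \cite{Zh} bounded the diameter of a
Ricci-flat K\"ahler metric in terms of its class and of a reference metric.
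Lemma \ref{lem_compare} is a version of their bound in which the reference
metric enters only through its diameter. It can therefore be iterated,
with a different complex structure at each step. This is the main point of
the present proof.

\subsection{The idea of the proof}

Consider a geodesic ray of hyperk\"ahler metrics $g_t$ of fixed volume whose
K\"ahler classes are asymptotic to $tu$ as $t\to\infty$. If $u$ is not rigid,
we show that along a sequence of values of $t$, and up to constant factors,
$$
t\ \le\ \operatorname{diam}(g_t)^2\ \le\ \frac{1}{\operatorname{covol}_t(E_t)}.
$$
Here $E_t$ is an isotropic sublattice of $H^2(X,\Z)$, and its covolume is
measured in the Hodge norm of $g_t$. Between the times $1$ and $t$ a covolume
can decrease at most by the factor $t$. Hence the $E_t$ have bounded covolume
at time $1$, and there are only finitely many of them. One of them is then
contracted at the maximal rate, which forces its real span to contain $u$.

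The scheme is analogous to Masur's criterion for unique ergodicity
\cite{Mas}. Its last step is inspired by the relation between
distance-minimizing rays in arithmetic quotients and rational parabolic
subgroups \cite{JM}. Neither of these results is used below.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Statement of the main results}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A {\em hyperk\"ahler manifold} $X$ will be compact, K\"ahler and simply
connected, with $H^0(X,\Omega^2_X)$ generated by a symplectic form. We write
$q$ for its Beauville--Bogomolov--Fujiki (BBF) form and take orthogonal
complements with respect to $q$. A subspace is {\em isotropic} if $q$
vanishes on it identically. The parabolic classes on $X$ are the nef classes
$u$ with $q(u)=0$.

\begin{thm}[{\cite[Theorem 2.1]{SSV}}]\label{thm_SSV}
Let $u$ be a parabolic class on a hyperk\"ahler manifold $X$ with
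$b_2(X)\ge 7$. Then $u$ is rigid, provided that $u^\perp\cap H^2(X,\Q)$ is
\begin{enumerate}
\item either zero,
\item or spanned by a vector $v\in H^{2,0}(X)\oplus H^{0,2}(X)$.
\end{enumerate}
\end{thm}

This is an immediate consequence of the following statement.

\begin{thm}\label{thm_main}
Let $u$ be a non-rigid parabolic class on a hyperk\"ahler manifold $X$ with
$b_2(X)\ge 5$. Then $u\in E\otimes_\Q\R$ for some non-zero isotropic subspace
$E\subset H^2(X,\Q)$.
\end{thm}

Both theorems are proved in section \ref{sec_proofs}. The ingredients are two
diameter estimates valid on any Calabi--Yau manifold (section
\ref{sec_diam}), a bound for the diameter in terms of the period (Proposition
\ref{prop_period}), and a lemma on lattices (Lemma \ref{lem_reduction}).
The facts about hyperk\"ahler manifolds that we take as known are listed in
section \ref{sec_hk}. They belong to the background of \cite{SSV} as well.
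The assumption on $b_2$ is needed only to quote Theorem \ref{thm_Torelli}(1).

\begin{rem}
Theorem \ref{thm_main} also contains the variants
\cite[Theorems 2.5 and 2.6]{SSV}, without their assumptions on MBM classes.
In the first variant $u^\perp\cap H^2(X,\Q)$ is negative definite, so it
cannot contain $E$. In the second, $u$ lies in the real span of the
N\'eron--Severi group and is not proportional to a rational class. This is
incompatible with $u\in E\otimes\R$, because the isotropic space
$E\cap H^{1,1}(X)$ has dimension at most one.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Diameters of Ricci-flat metrics}\label{sec_diam}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section $X$ is any compact connected K\"ahler manifold of complex
dimension $m$ with a nowhere vanishing holomorphic $m$-form $\Omega$.

\subsection{Two classical inequalities}

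By the Calabi--Yau theorem \cite{Ya}, each K\"ahler class contains a unique
Ricci-flat K\"ahler form $\omega$, and $\omega^m$ is a constant multiple of
$\Omega\wedge\bar\Omega$. Thus the probability measure
$\mu=\omega^m/\int_X\omega^m$ does not depend on the K\"ahler class. If $T$ is
a closed positive $(1,1)$-current in a class $\alpha$, then
$(\tr_\omega T)\mu$ is a positive measure of mass
$$
\tau(\alpha,\omega)=m\,\frac{\int_X\alpha\wedge\omega^{m-1}}{\int_X\omega^m}.
$$

Let $D(\omega)$ be the diameter of $(X,\omega)$. For a function $f$ put
$\bar f=\int f\,d\mu$ and $\Var(f)=\int(f-\bar f)^2d\mu$. Since the Ricci
curvature is non-negative, the theorem of Li and Yau \cite{LY} says that the
first positive eigenvalue of the Laplacian is at least
$\pi^2/(4D(\omega)^2)$. In particular, every Lipschitz function $f$ satisfies
\begin{equation}\label{eqn_LY}
\Var(f)\le D(\omega)^2\int_X|df|_\omega^2\,d\mu.
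\end{equation}
The Bishop--Gromov inequality (see e.g.\ \cite{Pe}) gives, for every $x\in X$,
\begin{equation}\label{eqn_BG}
\mu\bigl(B_\omega(x,D(\omega)/3)\bigr)\ge 3^{-2m}.
\end{equation}

\subsection{Non-rigid classes force large diameters}

Fu and Ouyang derive the next statement from a bound on the Green function.
We deduce it from (\ref{eqn_LY}).

\begin{lem}[cf.\ {\cite[Proposition 4.1]{FO}}]\label{lem_lower}
Suppose that $u\in H^{1,1}_\R(X)$ contains two distinct closed positive
currents. Then there is $c>0$ such that $\tau(u,\omega)D(\omega)^2\ge c$ for
all Ricci-flat K\"ahler forms $\omega$ on $X$.
\end{lem}

\begin{proof}
Write the difference of the two currents as
$T_1-T_2=\ii\,\partial\bar\partial\varphi$, where $\varphi\in L^1(X)$ is real
and non-constant. The Riemannian Laplacian of $\varphi$ is
$\Delta\varphi=2\tr_\omega(T_1-T_2)$, so $(\Delta\varphi)\mu$ is a measure of
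total variation at most $4\tau(u,\omega)$. The heat semigroup commutes with
$\Delta$ and does not increase total variation. Hence the smooth functions
$\varphi_s=e^{s\Delta}\varphi$, $s>0$, satisfy
$\int|\Delta\varphi_s|\,d\mu\le 4\tau(u,\omega)$.

Let $f_s=\tanh\varphi_s$. Since $|\tanh|\le 1$ and $0\le\tanh'\le 1$, we have
$$
\int_X|df_s|_\omega^2\,d\mu\le\int_X\langle df_s,d\varphi_s\rangle_\omega\,d\mu
=-\int_X f_s\,\Delta\varphi_s\,d\mu\le 4\tau(u,\omega).
$$
As $s\to 0$, we have $\varphi_s\to\varphi$ in $L^1$, and so
$f_s\to\tanh\varphi$ in $L^2$. Now (\ref{eqn_LY}) gives
$\Var(\tanh\varphi)\le 4\tau(u,\omega)D(\omega)^2$. The left-hand side is
positive and independent of $\omega$.
\end{proof}

\subsection{Changing the K\"ahler class}

\begin{lem}\label{lem_compare}
Any two Ricci-flat K\"ahler forms $\omega$, $\omega'$ on $X$ satisfy
$$
D(\omega')^2\le 36\cdot 3^{2m}\,\tau([\omega'],\omega)\,D(\omega)^2.
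$$
\end{lem}

\begin{proof}
Choose points $x$, $y$ at $\omega'$-distance $D'=D(\omega')$, and let $f$ be
the $\omega'$-distance from $x$. On the $\omega'$-balls of radius $D'/3$
around $x$ and $y$ we have $f\le D'/3$ and $f\ge 2D'/3$ respectively. So
$|f-\bar f|\ge D'/6$ on one of these balls, and (\ref{eqn_BG}) for $\omega'$
gives $\Var(f)\ge 3^{-2m}(D'/6)^2$.

On the other hand, $|df|_{\omega'}\le 1$ implies
$|df|^2_\omega\le\tr_\omega\omega'$ almost everywhere. Thus (\ref{eqn_LY}) for
$\omega$ gives $\Var(f)\le\tau([\omega'],\omega)D(\omega)^2$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Hyperk\"ahler manifolds: the standard facts}\label{sec_hk}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

From now on $X$ is a hyperk\"ahler manifold of complex dimension $2n$ with
$d=b_2(X)\ge 5$. We put $\Lambda=H^2(X,\Z)$ and $V=H^2(X,\R)$. The underlying
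smooth manifold, equipped with a complex structure $I$, is denoted by $X_I$.
References for this section are \cite{Be}, \cite{Hu} and \cite{Ma}.

\subsection{Hyperk\"ahler metrics and their periods}\label{sec_metrics}

The form $q$ is integral on $\Lambda$, has signature $(3,d-3)$ and is
invariant under deformations. Differentiating the Fujiki relation
$\int_X\alpha^{2n}=c_Xq(\alpha)^n$, where $c_X>0$, we get
\begin{equation}\label{eqn_tau}
\tau(\alpha,\omega)=2n\,q(\alpha,[\omega])\qquad\text{when }q([\omega])=1.
\end{equation}

Let $\Dom$ be the set of three-dimensional subspaces of $V$ on which $q$ is
positive definite. A Ricci-flat K\"ahler metric $g$ on a hyperk\"ahler
manifold has a two-sphere of parallel complex structures $I$, its
{\em twistor family}, and each $X_I$ is again a hyperk\"ahler manifold. We
always scale $g$ so that its K\"ahler forms satisfy $q([\omega_I])=1$, and we
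write $D(g)$ for its diameter. The map $I\mapsto[\omega_I]$ identifies the
twistor family with the unit sphere of a subspace $W(g)\in\Dom$, the
{\em period} of $g$. If $I$, $J$, $K=IJ$ is a quaternionic triple, then
$[\omega_I],[\omega_J],[\omega_K]$ is an orthonormal basis of $W(g)$, and
$\omega_J+\ii\,\omega_K$ is a holomorphic symplectic form on $X_I$. Thus
$$
W(g)=L_I\oplus\R[\omega_I],\qquad
L_I=\bigl(H^{2,0}(X_I)\oplus H^{0,2}(X_I)\bigr)\cap V,
$$
and $L_I^\perp=H^{1,1}_\R(X_I)$ has signature $(1,d-3)$.

\subsection{The K\"ahler cone and the Torelli theorem}

\begin{thm}[Huybrechts {\cite[Corollary 5.7]{Hu}}]\label{thm_cone}
If $L_I^\perp\cap\Lambda=0$, then for every $\alpha\in L_I^\perp$ with
$q(\alpha)>0$ one of the classes $\pm\alpha$ is K\"ahler on $X_I$.
\end{thm}

A {\em parallel transport operator} is an isomorphism of second cohomology
groups obtained by following a path in the (possibly reducible) base of a
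smooth proper family of hyperk\"ahler manifolds. These operators are closed
under composition. They preserve $q$, and also the orientation of positive
three-dimensional subspaces determined by the bases
$[\omega_I],[\omega_J],[\omega_K]$, see \cite[section 4]{Ma}. The parallel
transport operators from $X$ to itself form the {\em monodromy group}
$\Gamma\subset\rmO(\Lambda)$.

\begin{thm}[Verbitsky \cite{V1}]\label{thm_Torelli}
\leavevmode
\begin{enumerate}
\item The group $\Gamma$ has finite index in $\rmO(\Lambda)$, see
\cite[Theorem 2.6]{V2}.
\item If a parallel transport operator between two hyperk\"ahler manifolds
preserves the Hodge structures and takes some K\"ahler class to a K\"ahler
class, then it is induced by a biholomorphism, see \cite[Theorem 1.3]{Ma}.
\end{enumerate}
\end{thm}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Periods, diameters and the monodromy group action}
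%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For $W,W'\in\Dom$ with $q$-orthonormal bases $(w_i)$ and $(w'_j)$, define
$$
\theta(W,W')=\bigl|\det\bigl(q(w_i,w_j')\bigr)\bigr|.
$$
This number is independent of the bases and continuous in $W$, $W'$. It is
positive, because $W'\cap W^\perp=0$.

\subsection{Bounding the diameter by the period}

As in \cite{SSV}, a vector $w\in V$ is {\em strongly irrational} if
$w^\perp\cap\Lambda=0$. We call $W\in\Dom$ {\em generic} if
$W^\perp\cap\Lambda=0$. In that case the strongly irrational vectors are
dense in $W$, since the others lie in countably many planes.

Joining two periods through generic complex structures is a familiar device
from the proofs of surjectivity of the period map and of the Torelli theorem
\cite{Hu,V1}. We do it in three moves and follow the diameter along the way.
Step 3 below is the known injectivity of the period map for metrics,
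cf.\ \cite{AV}.

\begin{prop}\label{prop_period}
Let $g$ and $g_*$ be Ricci-flat K\"ahler metrics on $X$ with generic periods
$W$ and $W_*$. Then for all $\gamma\in\Gamma$
$$
D(g)^2\le C_n\,\theta(W,\gamma W_*)\,D(g_*)^2,
$$
where $C_n$ depends only on $n$.
\end{prop}

\begin{proof}
{\em Step 1.} The space $W'=\gamma W_*$ is generic. By the singular value
decomposition, $W$ and $W'$ have orthonormal bases with $q(w_i,w'_j)=0$ for
$i\ne j$. Exchange the basis vectors one at a time:
$$
P_0=W,\quad P_1=\langle w_1',w_2,w_3\rangle,\quad
P_2=\langle w_1',w_2',w_3\rangle,\quad P_3=W'.
$$
The displayed triples are orthonormal, so $P_j\in\Dom$ and
$\theta(P_{j-1},P_j)=|q(w_j,w'_j)|$. The product of these three numbers is
$\theta(W,W')$.

Now perturb the $w_i$ inside $W$ and the $w_i'$ inside $W'$ to make all six
vectors strongly irrational, and define $P_j$ by the same formulas. For a
small perturbation we still have $P_j\in\Dom$, and
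\begin{equation}\label{eqn_product}
\prod_{j=1}^3\theta(P_{j-1},P_j)\le 2\,\theta(W,W').
\end{equation}
The two basis vectors shared by $P_{j-1}$ and $P_j$ span a plane $L_j$ with
$L_j^\perp\cap\Lambda=0$.

{\em Step 2.} Starting from $g_0=g$, we construct metrics $g_j$ with periods
$P_j$. Given $g_{j-1}$, choose $I_j$ in its twistor family whose K\"ahler
class $\alpha$ is orthogonal to $L_j$. Then $L_{I_j}=L_j$. By Theorem
\ref{thm_cone}, one of the two unit vectors of the line $P_j\cap L_j^\perp$ is
a K\"ahler class $\beta$ on $X_{I_j}$. Let $g_j$ be the Ricci-flat K\"ahler
metric on $X_{I_j}$ in this class. Its period is $L_j\oplus\R\beta=P_j$, and
$\theta(P_{j-1},P_j)=q(\alpha,\beta)$. Lemma \ref{lem_compare} on $X_{I_j}$,
together with (\ref{eqn_tau}), gives
$$
D(g_{j-1})^2\le 72n\cdot 3^{4n}\,\theta(P_{j-1},P_j)\,D(g_j)^2.
$$
By (\ref{eqn_product}), we obtain $D(g)^2\le C_n\,\theta(W,W')\,D(g_3)^2$.

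{\em Step 3.} It remains to check that $g_3$ is isometric to $g_*$. Let
$I,J,K$ be a quaternionic triple for $g_*$, where $I$ is the complex
structure of $X$. Since $W(g_3)=\gamma W_*$, there is a quaternionic triple
$I',J',K'$ for $g_3$ with K\"ahler classes $\gamma[\omega_I]$,
$\gamma[\omega_J]$, $\pm\gamma[\omega_K]$. The twistor families of
$g_0,\ldots,g_3$ connect $I$ to $I'$ on a fixed smooth manifold. So the
identity of $\Lambda$, and hence also $\gamma$, is a parallel transport
operator from $X_I$ to $X_{I'}$. It preserves orientations, so the sign above
is $+$. Therefore $\gamma$ preserves the Hodge structures and takes the
K\"ahler class of $g_*$ to that of $g_3$. By Theorem \ref{thm_Torelli}(2) it
is induced by a biholomorphism. This biholomorphism is an isometry, by the
uniqueness in the Calabi--Yau theorem.
\end{proof}

\subsection{Reduction modulo the monodromy group}

Each $W\in\Dom$ defines a Euclidean norm on $V$ by
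$$
\|x+y\|_W^2=q(x)-q(y),\qquad x\in W,\ y\in W^\perp,
$$
and hence a Euclidean norm on every $\ext^rV$. We have
\begin{equation}\label{eqn_norm}
\|x\|_W=\max_{\|y\|_W=1}q(x,y),\qquad
\theta(W,W')\le\|w_1'\wedge w_2'\wedge w_3'\|_W
\end{equation}
for $x\in V$ and any $q$-orthonormal basis $(w'_j)$ of $W'$. The inequality
holds because $\det(q(w_i,w_j'))$ is the scalar product of
$w_1'\wedge w_2'\wedge w_3'$ with the unit vector $w_1\wedge w_2\wedge w_3$.

The next lemma is in the spirit of the Hermite--Siegel reduction of
indefinite forms \cite[Chapter 3]{Si}. We prove it directly from Hermite's
inequality: a lattice of rank $d$ in a Euclidean space has a basis with
\begin{equation}\label{eqn_Hermite}
\|e_1\|\cdots\|e_d\|\le 2^{d(d-1)/4}\,\|e_1\wedge\ldots\wedge e_d\|,
\end{equation}
see e.g.\ \cite[section 1]{LLL}.

\begin{lem}\label{lem_reduction}
Let $W_*\in\Dom$, and let $(W_k)$ be a sequence in $\Dom$. After passing to a
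subsequence, there exist $r\ge 0$, elements $\gamma_k\in\Gamma$ and non-zero
$\xi_k\in\ext^r\Lambda$ such that
\begin{enumerate}
\item $\xi_k$ is the exterior product of $r$ vectors of $\Lambda$ that span
an isotropic subspace (for $r=0$ this means $\xi_k=1$);
\item the sequence $\theta(W_k,\gamma_kW_*)\,\|\xi_k\|_{W_k}$ is bounded.
\end{enumerate}
\end{lem}

\begin{proof}
We write $\|\cdot\|$ for $\|\cdot\|_{W_k}$ and omit the index $k$ from vectors
and their lengths. The letter $C$ denotes constants independent of $k$.

{\em Step 1.} Choose a basis $e_1,\ldots,e_d$ of $\Lambda$ satisfying
(\ref{eqn_Hermite}), and put $\lambda_i=\|e_i\|$. Passing to a subsequence and
reordering, we may assume that $\lambda_1,\ldots,\lambda_r$ are less than $1$
and that $\lambda_{r+1},\ldots,\lambda_d$ are at least $1$, with $r$
independent of $k$. For $i,j\le r$ the integer $q(e_i,e_j)$ has absolute value
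at most $\lambda_i\lambda_j<1$, so it vanishes. Thus
$\xi_k=e_1\wedge\ldots\wedge e_r$ satisfies (1), and
$\|\xi_k\|\le\lambda_1\cdots\lambda_r$.

Let $e_1^*,\ldots,e_d^*$ be the $q$-dual basis. It generates the dual lattice
$\Lambda^*\supset\Lambda$. The number $q(e_j^*,y)$ is the $j$-th coordinate of
$y$ in the basis $(e_i)$, so Cramer's rule and (\ref{eqn_Hermite}) bound it by
$C\|y\|/\lambda_j$. By (\ref{eqn_norm}), $\|e_j^*\|\le C/\lambda_j$.

{\em Step 2.} We correct the dual basis so that its Gram matrix becomes
bounded. For $j=1,\ldots,d$ put
$$
f_j=e_j^*-c_j\sum_{i=1}^r q(e_j^*,e_i^*)\,e_i,\qquad
c_j=\begin{cases}1/2,& j\le r,\\ 1,& j>r.\end{cases}
$$
Step 1 gives $\|f_j\|\le C/\lambda_j$. Since $e_1,\ldots,e_r$ span an isotropic
subspace, we have
\begin{equation}\label{eqn_Gram}
q(e_i,f_j)=\delta_{ij},\quad q(f_i,f_j)=0\qquad\text{for $i\le r$ and all $j$.}
\end{equation}
The family $F_k=(e_1,\ldots,e_r,f_1,\ldots,f_d)$ spans $V$. All its members
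other than $f_1,\ldots,f_r$ have bounded norm, and all products involving
$f_1,\ldots,f_r$ are given by (\ref{eqn_Gram}). So the $q$-Gram matrix of $F_k$
is bounded.

{\em Step 3.} Let $M_k$ be the $\Z$-span of $F_k$, and let
$N=2[\Lambda^*:\Lambda]$. The formula for $f_j$ shows that $Nf_j\in\Lambda$ and
$Ne_j^*\in M_k$, whence
$$
NM_k\subset\Lambda\subset N^{-1}M_k.
$$
In particular, the Gram matrix of $F_k$ has entries in $N^{-2}\Z$, so we may
assume that it does not depend on $k$. The linear relations in a spanning
family form the kernel of its Gram matrix. Hence there is $h_k\in\rmO(V,q)$
with $h_kF_1=F_k$. The lattice $h_k^{-1}\Lambda$ lies between $NM_1$ and
$N^{-1}M_1$, which leaves finitely many possibilities for it. So the $h_k$ lie
in finitely many cosets $\rmO(\Lambda)h$ and, by Theorem \ref{thm_Torelli}(1),
in finitely many cosets $\Gamma h$. Pass to a subsequence lying in one coset
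and renumber. Then $F_k=\gamma_kF_1$ with $\gamma_k\in\Gamma$.

{\em Step 4.} Let $\eta\in\ext^3V$ be the exterior product of an orthonormal
basis of $W_*$. Write $\eta$ as a linear combination of products of three
distinct members of $F_1$. Then $\gamma_k\eta$ is the same combination of the
corresponding products for $F_k$. Each of $f_1,\ldots,f_r$ occurs at most once
in a product, and the other factors are bounded. Since
$\lambda_1,\ldots,\lambda_r<1$, we get from (\ref{eqn_norm})
\[
\theta(W_k,\gamma_kW_*)\le\|\gamma_k\eta\|\le
\frac{C}{\lambda_1\cdots\lambda_r}\le\frac{C}{\|\xi_k\|}.\qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs}\label{sec_proofs}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Proof of Theorem \ref{thm_main}}

{\em Step 1.} Being nef and non-rigid, $u$ contains two distinct closed
positive currents. In particular, $u\ne 0$. Choose a K\"ahler class $\kappa$
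with $q(\kappa)=1$ that is not orthogonal to any non-zero integral
$(1,1)$-class. We have $q(u,\kappa)>0$, and we rescale $u$ so that
$q(u,\kappa)=1/2$. Then $u'=\kappa-u$ satisfies $q(u')=0$ and $q(u,u')=1/2$.

For $t\ge 1$ let $a_t\in\rmO(V,q)$ multiply $u$ by $t$, multiply $u'$ by
$t^{-1}$, and fix $U=\langle u,u'\rangle^\perp$ pointwise. The class
$$
a_t\kappa=(t-t^{-1})u+t^{-1}\kappa
$$
is the sum of a nef class and a K\"ahler class, so it is K\"ahler. Let $g_t$ be
its Ricci-flat metric on $X$, and let $W_*=W(g_1)$. Since $a_t$ acts trivially
on $H^{2,0}(X)$, we have $W(g_t)=a_tW_*$.

A non-zero $x\in\Lambda$ orthogonal to $a_tW_*$ has type $(1,1)$ and satisfies
$(t^2-1)q(x,u)+q(x,\kappa)=0$. As $q(x,\kappa)\ne 0$, this holds for at most
one $t\ge 1$, and not for $t=1$. So $W_*$ is generic, and we can choose
$t_k\to\infty$ such that all $W_k=a_{t_k}W_*$ are generic.

{\em Step 2.} Apply Lemma \ref{lem_reduction} to the sequence $W_k$. Since
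$q(u,a_t\kappa)=1/(2t)$, Lemma \ref{lem_lower} and (\ref{eqn_tau}) give
$D(g_t)^2\ge ct/n$. Combining this with Proposition \ref{prop_period}, we get
\begin{equation}\label{eqn_key}
t_k\le C\,D(g_{t_k})^2\le C'\,\theta(W_k,\gamma_kW_*)\le
\frac{C''}{\|\xi_k\|_{W_k}},
\end{equation}
with constants independent of $k$.

{\em Step 3.} The splitting $V=\R u\oplus U\oplus\R u'$ induces a decomposition
$\ext^rV=A^+\oplus A^0\oplus A^-$, where $a_t$ acts on the summands by $t$, $1$
and $t^{-1}$ respectively, and $A^+=u\wedge\ext^{r-1}U$ (zero if $r=0$). Write
$\xi_k=\xi_k^++\xi_k^0+\xi_k^-$ accordingly. We have
$\|\xi_k\|_{W_k}=\|a_{t_k}^{-1}\xi_k\|_{W_*}$, so (\ref{eqn_key}) says that
$$
t_k\,a_{t_k}^{-1}\xi_k=\xi_k^++t_k\,\xi_k^0+t_k^2\,\xi_k^-
$$
is bounded in a fixed norm. Hence $\xi_k$ is bounded, and
$\xi_k^0,\xi_k^-\to 0$. Since $\ext^r\Lambda$ is discrete, the sequence $\xi_k$
takes some value $\xi\ne 0$ infinitely often. This value lies in $A^+$, so
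$r\ge 1$ and $u\wedge\xi=0$. But $\xi=e_1\wedge\ldots\wedge e_r$, where the
$e_i$ span an isotropic subspace $E\subset H^2(X,\Q)$. The equality
$u\wedge\xi=0$ means that $u\in E\otimes_\Q\R$. \qed

\subsection{Proof of Theorem \ref{thm_SSV}}

Suppose that $u$ is not rigid. The subspace $E$ given by Theorem
\ref{thm_main} is orthogonal to $u$, so $u^\perp\cap H^2(X,\Q)$ contains a
non-zero vector $e$ with $q(e)=0$. In the first case this space is zero. In the
second case $q$ is positive definite on it, because $q$ is positive definite on
the real part of $H^{2,0}(X)\oplus H^{0,2}(X)$. Both cases give a
contradiction. \qed

\end{document}
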